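\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\vars}{\operatorname{var}}
\newcommand{\arity}{\operatorname{arity}}

\begin{document}

\pagestyle{plain}

\title{Bisimulation Equivalence of First-Order Grammars:
A Short Proof by Counting Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We give a short self-contained proof of S\'enizergues's decidability
theorem, in Jan\v{c}ar's formulation: the bisimulation equivalence
level of two regular terms of a first-order grammar is computable.
If this level is a finite number $\ell$, we find a small set of terms
in which all of $0,1,\dots,\ell$ occur as levels, and we conclude by
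Moore's counting argument for finite automata. This also shows that
finite levels are at most linear in the size of the terms, with a
coefficient computable from the grammar.
\end{abstract}

\section{Introduction}\label{sec:intro}

Whether one can decide that two pushdown automata (PDA) behave alike
depends on the notion of behaviour. Equality of languages is
undecidable in general, and decidable for deterministic PDA by a
theorem of S\'enizergues~\cite{Sen01}. He later extended the theorem
to \emph{bisimilarity} of nondeterministic PDA whose
$\varepsilon$-steps are deterministic and popping~\cite{Sen05}. The
same systems are described by \emph{first-order grammars}, where a
state is a term and a transition rewrites its root.

The original proofs are long and have been reworked several times.
Stirling treated deterministic PDA~\cite{Sti01} and PDA without
$\varepsilon$-steps~\cite{Sti00}; see also Fu~\cite{Fu}. Jan\v{c}ar
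recast the argument in terms of grammars, first for the deterministic
case~\cite{Jan12} and then in general~\cite{Jan14}, by means of a
Prover-Refuter game. The simplest proof of the full result known to us
is his later one~\cite{Jan21}. It turns an optimal play of the
bisimulation game into a ``balanced'' play and estimates the length of
that play. The outcome is a quadratic bound on the \emph{equivalence
level} of non-bisimilar terms, i.e., on the number of steps for which
they cannot be told apart; a coefficient in the bound is obtained from
a finite basis of non-equivalent pairs. Jan\v{c}ar and
Schmitz~\cite{JS19} derived an Ackermannian complexity bound from this
proof. It matches the lower bound of~\cite{Jan14hard}, which holds even
without $\varepsilon$-steps~\cite{ZYLX20}.

The proof below is simpler in three respects. First, we do not
estimate the length of a play or of its segments. We show that all the
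levels met on the way occur within one finite set of terms, and a set
of $N$ terms has room for fewer than $N$ finite levels, as Moore
observed for finite automata~\cite{Moo56}. Second, since lengths no
longer matter, passing to a subterm can be treated as free of charge.
The whole balancing strategy then reduces to a single step
(Lemma~\ref{lem:next}). Third, no basis is guessed or constructed: the
algorithm searches for a number satisfying one computable inequality
(Lemma~\ref{lem:test}). As a by-product, the bound becomes linear for
each fixed grammar.

The two underlying mechanisms, balancing and elimination of variables,
are not new. They go back to S\'enizergues and Stirling, and we use them
in the form given to them by Jan\v{c}ar. Everything needed is proved
here; Section~\ref{sec:addrem} gives more detailed credits.

\section{Preliminaries and Result}\label{sec:prelim}

We write $\Nat=\{0,1,2,\dots\}$ and $[i,j]=\{i,i{+}1,\dots,j\}$. The
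symbol $\omega$ is larger than every element of $\Nat$.

\smallskip
\textbf{Terms.}
Fix \emph{variables} $x_1,x_2,\dots$ and a finite set $\calN$ of
\emph{nonterminals}, each with an arity. A \emph{term} is an ordered
tree, possibly infinite, whose nodes are labelled with nonterminals and
variables; a node labelled $A$ has $\arity(A)$ children, and variables
label only leaves. The \emph{depth} of a node is its distance from the
root. All our terms are \emph{regular}, i.e., have finitely many
distinct subterms; they are given to algorithms as finite graphs that
unfold to them. For a term, a pair, or a finite set of terms $X$, let
$\size(X)$ be the number of distinct subterms in $X$, and $\vars(X)$
the set of variables in $X$. We abbreviate
$A(x_1,\dots,x_{\arity(A)})$ to $A(\bar x)$.

A \emph{substitution} $\sigma$ assigns a term $x\sigma$ to each
variable $x$, with $x\sigma=x$ for all but finitely many $x$. The
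\emph{$\sigma$-instance} $E\sigma$ of a term $E$ has $x\sigma$ in place
of each $x$. The substitution $[x/H]$ sends $x$ to $H$ and fixes the
other variables.

\smallskip
\textbf{First-order grammars.}
A \emph{grammar} $\calG=(\calN,\Sigma,\calR)$ has a finite set $\Sigma$
of actions and a finite set $\calR$ of \emph{rules}
$A(\bar x)\gt{a}R$, where $a\in\Sigma$ and $R$ is a finite term with
$\vars(R)\subseteq\vars(A(\bar x))$. Such a rule yields the
\emph{transitions} $A(\bar x)\sigma\gt{a}R\sigma$ for all $\sigma$.
Variables have no transitions. A \emph{path} is a sequence of
consecutive transitions, also called \emph{steps}, and
``reachable'' always refers to paths.

If $E$ is not a variable, the transitions from $E\sigma$ are exactly
the $E\sigma\gt{a}E'\sigma$ with $E\gt{a}E'$. So the $\sigma$-instance
of a path from $E$ is a path from $E\sigma$. Conversely, a path from
$E\sigma$ can be \emph{lifted} to a path from $E$, step by step, until
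the lifted path reaches a variable. A step introduces no new variable,
lowers the least depth of a variable by at most one, and keeps a finite
term finite.

\smallskip
\textbf{Eq-levels.}
We let $T\sim_0U$ hold for all terms. We let $T\sim_{k+1}U$ hold if
either $T$ and $U$ are the same variable, or neither is a variable and
\begin{itemize}
\item each $T\gt{a}T'$ has an \emph{answer} $U\gt{a}U'$ with
$T'\sim_kU'$, and
\item each $U\gt{a}U'$ has an answer $T\gt{a}T'$ with $T'\sim_kU'$.
\end{itemize}
(The convention on variables is that of~\cite{Jan14}.) These relations
are equivalences, and
${\sim_0}\supseteq{\sim_1}\supseteq\cdots$. As each term has finitely
many transitions, their intersection $\sim_\omega$ is
\emph{bisimilarity}. The \emph{eq-level}, or just the \emph{level}, of
a pair is
\[
\EL(T,U)=\max\{k\in\Nat\cup\{\omega\}\mid T\sim_kU\}.
\]

\begin{theorem}\label{th:main}
The level $\EL(T,U)$ is computable from a grammar $\calG$ and regular
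terms $T,U$. Moreover, from $\calG$ alone one can compute a number $C$
such that $\EL(T,U)<C\cdot\size(T,U)$ whenever $\EL(T,U)$ is finite.
\end{theorem}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

For $k\in\Nat$ the relation $\sim_k$ is decidable, by recursion on $k$.
So it suffices to prove the second assertion: then $\EL(T,U)$ is found
by testing $T\sim_kU$ for $k\leq C\cdot\size(T,U)$, and it is $\omega$
if all the tests succeed.

The plan is as follows. From a pair of finite level we produce a
sequence of pairs with decreasing levels, each pair being close to a
single term, its \emph{pivot}. The levels that the sequence skips occur
near these pairs (Lemma~\ref{lem:next}). If the pivots moved far away
from the subterms of the initial pair, we would get a long sequence of
a kind that cannot exist (Lemma~\ref{lem:descent}). Hence all the
levels occur in a small set of terms, where we count them
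(Lemma~\ref{lem:bound}). Finally we compute the resulting constant
(Lemma~\ref{lem:test}).

We fix $\calG$, and assume that it has a binary nonterminal $Z$ with
rules rewriting $Z(x_1,x_2)$ to $x_1$ and to $x_2$. Adding a fresh such
$Z$ does not affect the levels of the original terms.

\smallskip
\textbf{Basic facts on levels.}
The first proposition is standard, and the second is Moore's argument.

\begin{proposition}\label{prop:basic}
Let $k\in\Nat$.
\begin{enumerate}
\item If $\EL(T,U)=k$ and $T\sim_{k+1}T'$, then $\EL(T',U)=k$.
\item If $T\sim_kU$ and $T$ reaches $T'$ in $j\leq k$ steps, then $U$
reaches in $j$ steps some $U'$ with $T'\sim_{k-j}U'$.
\item If $\EL(T,U)=k>0$, then there are $T\gt{a}T'$ and $U\gt{a}U'$
with $\EL(T',U')=k-1$.
\item If $E\sim_kF$, then $E\sigma\sim_kF\sigma$.
\item If $x\sigma\sim_kx\sigma'$ for all variables $x$ reachable from
$E$, then $E\sigma\sim_kE\sigma'$. If in addition $E$ is not a
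variable, then $E\sigma\sim_{k+1}E\sigma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Point~1 follows by transitivity, and point~2 by induction on $j$. In
point~3 neither term is a variable, so some transition of one of them
has no answer in $\sim_k$; it does have one in $\sim_{k-1}$.

Points 4 and 5 go by induction on $k$. For point~4, let
$E\sim_{k+1}F$. Either $E=F$, or neither term is a variable and the
instances of the answers for $(E,F)$ serve as answers for
$(E\sigma,F\sigma)$. For point~5, assume the first claim for $k$. If
$E$ is not a variable, we match $E\sigma\gt{a}E'\sigma$ with
$E\sigma'\gt{a}E'\sigma'$. The variables reachable from $E'$ are
reachable from $E$, so the second claim holds for $k$. This gives the
first claim for $k+1$, the case of a variable being trivial.
\qed
\end{proof}

\begin{proposition}\label{prop:moore}
If each number in $[0,\ell]$ is the level of two terms from a finite
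set $Q$, then $\ell<|Q|$.
\end{proposition}

\begin{proof}
For each $k\in[0,\ell]$, the relation $\sim_{k+1}$ has more classes on
$Q$ than $\sim_k$ has.
\qed
\end{proof}

By Prop.~\ref{prop:basic}(3), each pair $(T_0,U_0)$ of finite level
$\ell$ starts an \emph{optimal play}: two paths $T_0,\dots,T_\ell$ and
$U_0,\dots,U_\ell$ with $\EL(T_t,U_t)=\ell-t$ for all $t$.

\smallskip
\textbf{Walks.}
A \emph{walk} is a sequence of moves, each of which either performs a
transition or passes from a term $A(G_1,\dots,G_k)$ to one of its
children $G_i$. Its \emph{cost} is the number of transitions in it.
Let $D_k(X)$ be the set of terms at which walks of cost at most $k$
from $X$ end. This set is closed under subterms, and
$|D_0(X)|=\size(X)$. Let $g$ be one plus the total number of nodes in
the right-hand sides of all rules.

\begin{proposition}\label{prop:growth}
\begin{enumerate}
\item A term in $D_k(W)$ has at most $k(g-1)$ subterms that are not
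subterms of $W$.
\item At most $g^k$ terms are reachable from $W$ within $k$ steps.
\item $|D_k(X)|\leq g^k\cdot\size(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A term $V=A(\bar x)\tau$ has at most $g-1$ transitions. A subterm of
one of their targets is a subterm of $V$ or the $\tau$-instance of a
subterm of a right-hand side, and there are at most $g-1$ such
instances altogether. The three claims follow by induction on $k$.
\qed
\end{proof}

\textbf{Climbs.}
We fix $d\geq 1$ such that each variable reachable from a term
$A(\bar x)$ is reachable from it in fewer than $d$ steps.

\begin{quote}
{\small
Such a number is computable. Call $(A,i)$ \emph{open} if $A(\bar x)$
reaches $x_i$. A finite term reaches a variable $x$ iff it has a branch
to $x$ that passes from an $A$-node to its $i$-th child only for open
$(A,i)$. By induction on the length of paths, the open pairs are
therefore found by saturation: add $(A,i)$ when the right-hand side of
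a rule for $A$ has a branch to $x_i$ using only pairs already found.
Breadth-first search then supplies a path for each open pair.
}
\end{quote}

A \emph{climb} is a path of exactly $d$ steps that is an instance of a
path from some $A(\bar x)$. A path without climbs has to descend into
its initial term:

\begin{proposition}\label{prop:sink}
If no segment of a path $V_0,\dots,V_t$ is a climb, then $V_t$ is
reachable in fewer than $d$ steps from a subterm that occurs in $V_0$
at depth at least $\lfloor t/d\rfloor$. In particular,
$V_t\in D_d(V_0)$.
\end{proposition}

\begin{proof}
This is trivial for $t<d$. Otherwise write $V_0=A(\bar x)\tau$. The
first $d$ steps cannot all be lifted to a path from $A(\bar x)$, so the
lifted path reaches a variable after $j$ steps, where $0<j<d$. Then
$V_j$ is a child of $V_0$, and we apply induction to $V_j,\dots,V_t$.
\qed
\end{proof}

\textbf{Balancing.}
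A \emph{$W$-pair}, or a pair with the \emph{pivot} $W$, is a pair
$(G\rho,U)$ such that, for some nonterminal $A$,
\begin{itemize}
\item $G$ is reachable from $A(\bar x)$ within $d$ steps, and
\item $U$ and all $x_i\rho$, $i\in[1,\arity(A)]$, are reachable from
$W$ within $d$ steps.
\end{itemize}
For instance, any $(T,U)$ is a $Z(T,U)$-pair, with $A=Z$ and $G=x_1$.

Let $m\geq 2$ be the largest arity, and put
\[
q=|\calN|\cdot g^{d(m+2)},\qquad r=dg(m+2),\qquad b=d^2g+2d.
\]
By Prop.~\ref{prop:growth}(1), the finite term $G$ has at most
$1+d(g-1)\leq dg$ non-variable subterms; in particular, all its
non-variable nodes have depth less than $dg$. Applying
Prop.~\ref{prop:growth} also to the at most $m+1$ terms $x_i\rho$ and
$U$, we get:
\begin{equation}\label{eq:few}
\parbox{0.84\textwidth}{there are at most $q$ $W$-pairs, and each of
them has at most $r$ subterms that are not subterms of $W$.}
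\end{equation}
A climb on one side of a play makes the other side a pivot:

\begin{proposition}\label{prop:balance}
If $T_t,\dots,T_{t+d}$ is a climb in an optimal play, then some
$U_t$-pair has the same level as $(T_{t+d},U_{t+d})$. The same holds
with the two sides exchanged.
\end{proposition}

\begin{proof}
Let $k=\EL(T_{t+d},U_{t+d})$, so $T_t\sim_{k+d}U_t$. Write
$T_t=A(\bar x)\tau$ and $T_{t+d}=G\tau$, where $A(\bar x)$ reaches $G$
in $d$ steps. If $x_i$ is reachable from $A(\bar x)$, then $T_t$
reaches $x_i\tau$ in fewer than $d$ steps. By
Prop.~\ref{prop:basic}(2), $U_t$ reaches in as many steps a term
$x_i\rho$ with $x_i\tau\sim_{k+1}x_i\rho$. For the remaining
$i\in[1,\arity(A)]$ we put $x_i\rho=U_t$. Each variable reachable from
$G$ is reachable from $A(\bar x)$, so $G\tau\sim_{k+1}G\rho$ by
Prop.~\ref{prop:basic}(5). By Prop.~\ref{prop:basic}(1), the
$U_t$-pair $(G\rho,U_{t+d})$ has level $k$.
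\qed
\end{proof}

To find the next pivot, we play from a $W$-pair $(G\rho,U)$ until a
climb appears. Climbs on the right count only after the left side has
had time to leave $G$, since the new pivot must lie on a walk from $W$.

\begin{lemma}\label{lem:next}
For each $W$-pair $P$ of finite level $\ell$ there is
$\ell'\in[-1,\ell-1]$ such that
\begin{enumerate}
\item each number in $[\ell'+1,\ell]$ is the level of two terms from
$D_b(P)$, and
\item if $\ell'\geq0$, then $\ell'$ is the level of a $W'$-pair for
some $W'\in D_b(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an optimal play from $P=(T_0,U_0)$, where $T_0=G\rho$ as in the
definition, and put $K=d^2g$. Consider all climbs on the left side, and
those climbs on the right side that start at time $K$ or later. Let $u$
be the first time at which one of them ends, or $u=\ell+1$ if there is
none. We put $\ell'=\ell-u$.

Let $t<u$. There is no climb in $T_0,\dots,T_t$, nor in
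$U_K,\dots,U_t$ when $t\geq K$. So Prop.~\ref{prop:sink} gives
\[
T_t\in D_d(T_0)\quad\text{and}\quad U_t\in D_{K+d}(U_0)\subseteq D_b(W),
\]
which proves point~1. If $t\geq K$, it also shows that $T_t$ is
reachable within $d$ steps from a subterm at depth at least $dg$ in
$G\rho$. That is a subterm of some $x_i\rho$, and hence
$T_t\in D_{2d}(W)\subseteq D_b(W)$.

If $\ell'\geq 0$, we apply Prop.~\ref{prop:balance} to the climb ending
at time $u$. It yields a pair of level $\ell'$ whose pivot is either
$U_{u-d}$, or $T_{u-d}$ with $u-d\geq K$. In both cases the pivot is in
$D_b(W)$.
\qed
\end{proof}

\textbf{Eliminating variables.}
If a substitution raises the level of a pair, then one of its variables
can be expressed, approximately, by the others.

\begin{proposition}\label{prop:equation}
Let $\EL(E,F)\leq k<\ell<\omega$ and $E\sigma\sim_\ell F\sigma$. Then
$x\sigma\sim_{\ell-k}H\sigma$ for some $x\in\vars(E,F)$ and some term
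$H$ with
\[
\vars(H)\subseteq\vars(E,F)\smallsetminus\{x\}\quad\text{and}\quad
\size(H)\leq\size(E,F)+gk.
\]
\end{proposition}

\begin{proof}
Suppose that neither $E$ nor $F$ is a variable. Some transition, say
$E\gt{a}E'$, has no answer in $\sim_k$. Since
$E\sigma\sim_\ell F\sigma$, there is $F\gt{a}F'$ with
$E'\sigma\sim_{\ell-1}F'\sigma$. We have $E'\not\sim_kF'$, so $k>0$ and
$(E',F')$ satisfies the assumption with $k-1$ and $\ell-1$. After at
most $k$ such steps we thus arrive at a variable $x$ and a term
$J\neq x$ with $x\sigma\sim_{\ell-k}J\sigma$. Their variables are in
$\vars(E,F)$, and $\size(J)\leq\size(E,F)+gk$.

If $J$ is a variable, we take $H=J$. Otherwise we get $H$ from the
least graph of $J$ by redirecting to the root all arcs that lead to
$x$. Then $H=J[x/H]$, $x\notin\vars(H)$, and $\size(H)\leq\size(J)$.
If $x\sigma\sim_jH\sigma$ and $j<\ell-k$, then
Prop.~\ref{prop:basic}(5) gives
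\[
x\sigma\sim_{j+1}J\sigma\sim_{j+1}J[x/H]\sigma=H\sigma.
\]
So $x\sigma\sim_{\ell-k}H\sigma$ follows by induction on $j$.
\qed
\end{proof}

We put $n=m^d$ and $c=2n+gb+r$. Let $e\in\Nat\cup\{\omega\}$ be a
threshold; on first reading one may take $e=\omega$. A
\emph{$(v,s)$-descent below $e$} is a sequence
\[
(E_0\sigma,F_0\sigma),\ (E_1\sigma,F_1\sigma),\ \dots,\
(E_{z-1}\sigma,F_{z-1}\sigma),
\]
with one common $\sigma$, such that the levels of these pairs are less
than $e$ and strictly decrease, the terms $E_j,F_j$ contain at most $v$
variables altogether, and $\size(E_j,F_j)\leq s+cj$ for all $j$.

Up to renaming variables, there are finitely many pairs of size at most
$s$. Let $M_e(s)$ be the largest level less than $e$ of such a pair, or
$0$ if there is none. We put
\[
f_e(s)=2s+c\,(2M_e(s)+1),
\]
and write $f_e^i$ for the $i$-th iterate of $f_e$. Note that
$f_e(s)>s$.

\begin{lemma}\label{lem:descent}
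The length $z$ of a $(v,s)$-descent below $e$ is at most
$f_e^{v+1}(s)-s$.
\end{lemma}

\begin{proof}
We use induction on $v$. Let $k=M_e(s)$ and $s'=f_e(s)$. As
$k+1\leq s'-s$, we may assume $z>k+1$. Then
$\ell=\EL(E_0\sigma,F_0\sigma)$ exceeds $k$. By
Prop.~\ref{prop:basic}(4) we have $\EL(E_0,F_0)\leq\ell<e$, and hence
$\EL(E_0,F_0)\leq k$. So Prop.~\ref{prop:equation} provides $x$ and $H$
for $(E_0,F_0)$. In particular $v>0$, which settles the base case.

Delete the first $k+1$ pairs, and replace the remaining $E_j,F_j$ with
$E_j[x/H]$, $F_j[x/H]$. The levels of the remaining pairs are less than
$\ell-k$, and $x\sigma\sim_{\ell-k}H\sigma$, so the replacement does
not change them (Prop.~\ref{prop:basic}(5) and~(1)). The variable $x$
has disappeared, and after renumbering from $0$ we have
\[
\size(E_j,F_j)\leq s+c(k+1+j)+s+gk\leq s'+cj.
\]
We have obtained a $(v-1,s')$-descent below $e$. Therefore
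$z\leq k+1+f_e^{v}(s')-s'\leq f_e^{v+1}(s)-s$.
\qed
\end{proof}

\textbf{Counting the levels.}
We put
\[
L_e=f_e^{n+1}(c)\qquad\text{and}\qquad C_e=2(1+qr)\,g^{b(L_e+1)}.
\]

\begin{lemma}\label{lem:bound}
If $\EL(T,U)$ is finite and at most $e$, then
$\EL(T,U)<C_e\cdot\size(T,U)$.
\end{lemma}

\begin{proof}
Start with $P_0=(T,U)$ and its pivot $W_0=Z(T,U)$, and apply
Lemma~\ref{lem:next} until it returns $\ell'=-1$. We get $W_i$-pairs
$P_i$ with strictly decreasing levels, where $W_{i+1}\in D_b(W_i)$.
Each number in $[0,\EL(T,U)]$ is the level of two terms from some
$D_b(P_i)$.

We claim that \emph{each pivot $W_i$ lies in $Y=D_{bL_e}(W_0)$}.
Join $W_0,W_1,\dots,W_i$ by walks of cost at most $b$, and let $V$ be
the last term on the resulting walk that is a subterm of $W_0$. If the
walk ends there, we are done. Otherwise let $W_p,\dots,W_i$ be the
pivots that come after $V$; here $p\geq1$.

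Replace the subterm occurrences at depth $d$ in $V$ with fresh
variables. This gives $V=A(\bar x)\pi\sigma$, where $A(\bar x)\pi$ has
at most $n$ variables and at most $2n$ nodes, and $\sigma$ restores the
removed subterms and fixes all other variables. After $V$ the walk
visits no child of $V$. So this part of it is the instance of a walk
from $A(\bar x)$ that visits no variable. For $j\in[0,i-p]$ we thus
have
\[
W_{p+j}=G_j\pi\sigma,\quad\text{where $G_j$ is not a variable and }
G_j\pi\in D_{b(j+1)}(A(\bar x)\pi).
\]
The fresh variables have depth at least $d$ in $G_j\pi$, so each path
of at most $d$ steps from $W_{p+j}$ lifts to a path from $G_j\pi$.
Hence $P_{p+j}$ is the $\sigma$-instance of a $G_j\pi$-pair
$(E_j,F_j)$. The variables of this pair occur in $A(\bar x)\pi$, and
Prop.~\ref{prop:growth}(1) and~(\ref{eq:few}) give
\[
\size(E_j,F_j)\leq 2n+gb(j+1)+r\leq c+cj.
\]
As $p\geq 1$, the pairs $P_p,\dots,P_i$ have levels less than $e$, so
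they form an $(n,c)$-descent below $e$. By Lemma~\ref{lem:descent}
there are at most $L_e$ of them. Thus
$W_i\in D_{bL_e}(V)\subseteq Y$, as claimed.

Let $X$ consist of the components of all the pairs $P_i$. Since $Y$ is
closed under subterms, (\ref{eq:few}) gives $\size(X)\leq(1+qr)|Y|$.
By Prop.~\ref{prop:moore} and Prop.~\ref{prop:growth}(3),
\[
\EL(T,U)<|D_b(X)|\leq g^b(1+qr)\,g^{bL_e}\size(W_0).
\]
It remains to note that $\size(W_0)\leq 2\size(T,U)$.
\qed
\end{proof}

\textbf{Computing the constant.}
By Lemma~\ref{lem:bound}, the number $C=C_\omega$ satisfies the
inequality in Theorem~\ref{th:main}. Its definition refers to
bisimilarity, through $M_\omega$. For finite $e$, however, the function
$M_e$ and the numbers $L_e,C_e$ are computable from $\calG$ and $e$,
since they refer only to $\sim_0,\dots,\sim_e$. So we just need to
recognize a sufficiently large $e$.

\begin{lemma}\label{lem:test}
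Some $e\in\Nat$ satisfies $e\geq C_eL_e$, and $C_e=C_\omega$ for every
such $e$.
\end{lemma}

\begin{proof}
The definition of $L_e$ uses $M_e$ only at arguments below $L_e$.
Hence, for all $e,e'\in\Nat\cup\{\omega\}$,
\begin{equation}\label{eq:agree}
\text{if $M_{e'}$ and $M_e$ agree on $[0,L_e]$, then $L_{e'}=L_e$ and
$C_{e'}=C_e$.}
\end{equation}
If $e>M_\omega(L_\omega)$, then $M_e$ and $M_\omega$ agree on
$[0,L_\omega]$, and so $C_eL_e=C_\omega L_\omega$. The inequality
therefore holds for all large $e$.

Now let $e\geq C_eL_e$. Let $e'\in\Nat\cup\{\omega\}$ be the least
level, not below $e$, of a pair of size at most $L_e$; it exists since
$\EL(x_1,x_1)=\omega$. Then $M_{e'}$ and $M_e$ agree on $[0,L_e]$, and
$C_{e'}=C_e$ by~(\ref{eq:agree}). If $e'$ were finite,
Lemma~\ref{lem:bound} with the threshold $e'$ would give
$e'<C_{e'}L_e=C_eL_e\leq e$, a contradiction. So $e'=\omega$, and
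$C_e=C_\omega$.
\qed
\end{proof}

The algorithm for $C$ tries $e=0,1,2,\dots$ until $e\geq C_eL_e$, and
outputs $C_e$. This completes the proof of Theorem~\ref{th:main}.

\section{Additional Remarks}\label{sec:addrem}

\textbf{What is taken from earlier proofs.}
Prop.~\ref{prop:balance} is the balancing step
of~\cite{Sen01,Sen05,Sti01}, in the term form of~\cite{Jan12,Jan14}.
We follow~\cite{Jan14} in delaying a change of the balanced side, in
linking the pivots, and in cutting off the last subterm of the first
pivot that is visited. Prop.~\ref{prop:equation} and
Lemma~\ref{lem:descent} are Jan\v{c}ar's bound on $(n,g)$- and
$(n,s,g)$-sequences~\cite{Jan14,Jan21}. The principle behind
Lemma~\ref{lem:test}, that a wrong guess is exposed by its
counterexample of least level, is also used
in~\cite{Jan14,Jan21,JS19}.

\smallskip
\textbf{What is no longer needed.}
Compared with~\cite{Jan14}, there is no game, so there are no
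strategies or infinite plays and no rules to be proved sound; the
grammar is not brought to a normal form either. Compared
with~\cite{Jan21}, the construction of a balanced play is reduced to
Lemma~\ref{lem:next}, and the analysis of its length is replaced by
Prop.~\ref{prop:moore}. This is why Lemma~\ref{lem:next} need not say
how far the level drops between two pivots. The candidate bases
of~\cite{Jan21,JS19}, with their notions of fullness and completeness,
are replaced by the single number $e$.

\smallskip
\textbf{The bound.}
For a fixed grammar, the bound stated in~\cite{Jan21,JS19} is quadratic
in $\size(T,U)$. Ours is linear because Prop.~\ref{prop:moore} counts
terms rather than pairs; we have not found this bound in the
literature. Its order is optimal: with the rule $A(x_1)\gt{a}x_1$, the
pair $(A^k(x_1),A^k(x_2))$ has size $2k+2$ and level $k$. We have not
tried to keep $C$ small. It cannot be bounded by a primitive recursive
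function of the grammar, since the problem is
Ackermann-hard~\cite{Jan14hard}; for the matching complexity analysis
we refer to~\cite{JS19}.

\end{document}
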